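\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\renewcommand{\d}{{\rm d}}
\newcommand{\T}{{\cal T}}
\newcommand{\B}{{\cal B}}
\newcommand{\E}{{\cal E}}
\newcommand{\G}{{\cal G}}
\newcommand{\vol}{{\rm dvol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{\bf Gauge-invariant measures and universality of the Wheeler--DeWitt equation on curved minisuperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The independence of minisuperspace quantum cosmology from field redefinitions of the path-integral measure is known for flat target spaces. We extend it to target spaces of any dimension, curvature and signature. We consider all skeletonizations that couple neighbouring points and have a positive measure. Invariance under time reparametrizations at short times fixes the discretized kinetic term and leaves a single one-form free in the measure. Hermiticity makes this one-form exact. All the remaining prescriptions lead, exactly in $\hbar$, to the same inner product and the same Wheeler--DeWitt equation, with curvature coupling $1/6$. Continuum limits exist along subsequences and solve this equation. The result is sharp. Without the invariance condition, any potential of order $\hbar^2$ can be produced on a Lorentzian target, and redefinitions of the lapse preserve the equation only in models with four degrees of freedom. We also extend to curved targets the one-loop universality of the mode-expansion measure.
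\end{abstract}

\section{Introduction}
\label{s1}

Inflation explains the large-scale features of the universe once suitable initial conditions are supplied. Quantum cosmology attempts to derive these conditions from a wavefunction. In the proposals of Hartle and Hawking \cite{HH} and of Vilenkin \cite{Vil}, this wavefunction is a sum over geometries, and it is expected to solve the Wheeler--DeWitt equation \cite{DW67}. The sum requires a choice of measure, and the equation requires a choice of operator ordering. One would like to know whether the predictions depend on these choices.

Partouche, Toumbas and de Vaulchier \cite{PTV1,PTV2} studied this question for a single scale factor. They showed that each field redefinition gives a different measure and a different equation, but that the probabilities agree at the semiclassical level. The agreement was extended to all orders in $\hbar$ in \cite{KPST}. Franken, Kaimakkamis, Partouche and Toumbas \cite{FKPT} then treated any number of fields with a \emph{flat} target space. To our knowledge this is the strongest result of its kind, and its authors note that it does not extend to curved targets. Flatness already fails for an isotropic universe with two canonical scalars. A curved target has no Cartesian fields in which to discretize, and different discretizations give equations that differ at order $\hbar^2$ \cite{DW57,Parker,Kuchar}.

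In this work we remove the flatness restriction. We do so by asking the discretization to respect the gauge symmetry of the model, which is time-reparametrization invariance. We obtain i) a classification of the invariant discretizations on an arbitrary target; ii) the exact Hamiltonian of every discretization, invariant or not; iii) the equivalence of all those that are invariant and Hermitian, which give
\be
H\Psi\equiv\Big[-{\hbar^2\over2}\Big(\nabla^2-{R\over6}\Big)+V\Big]\Psi=0\,,
\label{main}
\ee
where $\nabla$ and $R$ refer to the target metric; and iv) the limits of this equivalence.

Several ingredients are due to others. The Van Vleck measure goes back to Morette \cite{Morette}, and DeWitt \cite{DW57} found that it produces the curvature term in (\ref{main}). Bahr, Dittrich and Steinhaus \cite{BDS} identified reparametrization invariance on a time lattice with the composition law, and used it to fix the discretization of oscillators. Kleinert and Van den Bossche \cite{KV} derived the Van Vleck determinant from the composition law when the classical action is given. Convergence of real-time slicing on compact Riemannian manifolds was studied in \cite{Miy,Fuk}. What we add is the general solution of the invariance condition, with both the action and the measure unknown, and the resulting universality on curved minisuperspaces.\footnote{Other criteria have been proposed, and they select other orderings. These include covariance under rescalings of the lapse \cite{Hal,MSL}, the Schwinger action principle \cite{Toms}, and a choice of translation fields \cite{HS}.}

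In section \ref{s2} we formulate the invariance condition and solve it. In section \ref{s3} we compute the Hamiltonian of each prescription and determine how field redefinitions enter, including for the mode-expansion measure of \cite{PTV1}. In section \ref{s4} we construct the continuum wavefunctions, establish universality, and show that its hypotheses cannot be dropped. Section \ref{s5} contains our conclusions. We set $8\pi G_{\rm N}=1$ and keep $\hbar$ explicit.

\section{The wavefunction as a gauge-invariant skeletonized path integral}
\label{s2}

We consider models with action
\be
S=\int\d x^0\,N\Big[{1\over2N^2}\,\gamma_{ij}(q)\,\dot q^i\dot q^j-V(q)\Big].
\ee
The fields take values in a connected $n$-dimensional manifold $\T$. The metric $\gamma$ is smooth and non-degenerate, and $V$ is smooth and real. We do not assume that $\T$ is complete. Configurations with vanishing scale factor do not belong to it.

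As an example, take a closed isotropic universe with $d$ scalars, whose moduli space $M$ has metric $G$ and whose potential is $U$. With $v_3=2\pi^2$ and $r^2={8\over3}v_3a^3$,
\be
\gamma=-\d r^2+{3\over8}\,r^2\,G\,,\qquad V=v_3(a^3U-3a)\,.
\label{frw}
\ee
This metric is flat only if $d\le1$ or if $G$ has constant curvature $-3/8$. The model of \cite{PTV1} has $d=0$.

The only gauge-invariant datum in the lapse is the total proper time $\ell$, and the Faddeev--Popov determinant is constant \cite{PTV1}. As in \cite{FKPT} we use Lorentzian time, so that formally
\be
\psi(q)=\int_0^{+\infty}\d\ell\int{\cal D}q\;e^{iS/\hbar}\,.
\label{formal}
\ee

We will need two standard biscalars \cite{PPV}. For nearby points $x$ and $y=\exp_xv$ of $\T$, the world function and the Van Vleck determinant are
\be
\sigma(x,y)={1\over2}\gamma_x(v,v)\,,\qquad
\Delta(x,y)={|\det\partial_x\partial_y\sigma|\over|\det\gamma(x)\det\gamma(y)|^{1/2}}=1+{1\over6}R_{ij}v^iv^j+O(v^3)\,.
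\ee
Both are symmetric. In orthonormal normal coordinates at $x$, the volume element is $\vol_y=\Delta^{-1}\d^nv$. We work in a symmetric neighbourhood ${\cal N}$ of the diagonal of $\T\times\T$ on which $\sigma$ is smooth, $\Delta>0$, and $y\mapsto\partial_x\sigma=-\gamma_x(v,\cdot)$ is injective. Such a neighbourhood always exists \cite{Moretti}, and we shrink it when needed.

\paragraph{Prescriptions:}
We cut the interval into slices and integrate the intermediate points with $\vol$. A slice of proper length $\eps$ running from $y$ to $x$ receives the weight
\be
k_\eps(x,y)=C_{h}\;m(x,y,\eps)\,\exp\Big\{{i\over\hbar}\Big[{L(x,y)\over\eps}-\eps\,W(x,y,\eps)\Big]\Big\},
\qquad h\equiv\hbar\eps\,.
\label{k}
\ee
Here $C_h=(2\pi h)^{-n/2}e^{-i\pi\varsigma/4}$, where $\varsigma$ is the number of positive minus the number of negative eigenvalues of $\gamma$. The functions $L$, $W$, $m$ are real and smooth for $(x,y)\in{\cal N}$ and small $\eps\ge0$. We require only that the exponent discretize the classical action and that the measure be positive:
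\be
L=\sigma+O(|x-y|^3)\,,\qquad W(x,x,0)=V(x)\,,\qquad m>0\,.
\ee
We call such a triple a \emph{prescription}, and we write $m_0=m|_{\eps=0}$.

The prepoint, midpoint and straight-line rules in any field variables $q$ are of this form, and so is Hamilton's principal function. Any measure $\prod_k\d^nq_k$ is included as well, with arbitrary smooth positive normalization factors on the slices, because
\be
\d^nq=J\,\vol\,,\qquad J=|\det\gamma_{ij}(q)|^{-1/2}\,.
\label{J}
\ee

\paragraph{Gauge invariance:}
At fixed lattice coordinates, a reparametrization changes the proper lengths of the slices and preserves their sum $\ell$. The amplitude of two adjacent slices should therefore depend only on their total length. It should also agree with the amplitude of one slice, which is the case where the other has shrunk away \cite{BDS}.

We impose this only at leading order in the total length, and only for one ratio. A prescription is \emph{gauge invariant} if there is a $\beta\in(0,1)$ such that, for $x,z$ near any given point $p$,
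\be
\lim_{\eps\to0}\;{1\over k_\eps(x,z)}\int\vol_y\;\theta(y)\,k_{\beta\eps}(x,y)\,k_{(1-\beta)\eps}(y,z)=1\,.
\label{GI}
\ee
The cutoff $\theta$ equals 1 near $p$ and is supported in a small coordinate ball. The points $x,z$ are held fixed in the limit, since they are integration variables that range over a region independent of $\eps$.

The phase in the integral is $F(y)/h$, where
\be
F(y)={L(x,y)\over\beta}+{L(y,z)\over1-\beta}\,.
\ee
On a small ball the Hessian $F''$ is close to $\gamma(p)/[\beta(1-\beta)]$. Hence $F$ has a unique critical point $y_*$. It is non-degenerate, has signature $\varsigma$, and obeys
\be
y_*=x+\beta(z-x)+O(|x-z|^2)\,.
\label{ystar}
\ee
By stationary phase \cite{Hor}, the ratio in (\ref{GI}) is a positive number times $e^{i[F(y_*)-L(x,z)]/h}(1+O(\eps))$. It tends to 1 if and only if
\begin{align}
L(x,z)&=F(y_*)\,,\label{A}\\
m_0(x,z)&=\Big|{\det\gamma(y_*)\over\beta^n(1-\beta)^n\det F''(y_*)}\Big|^{1/2}m_0(x,y_*)\,m_0(y_*,z)\,.\label{Bc}
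\end{align}

Both equations are solved by the following observation. Let $k=2$ or $3$, and let $D(x,z)=O(|x-z|^k)$ near $(p,p)$. Suppose that for each $(x,z)$ there is a point $y$ obeying (\ref{ystar}), with a uniform error, such that
\be
D(x,z)=\beta^{2-k}D(x,y)+(1-\beta)^{2-k}D(y,z)\,.
\label{contr}
\ee
\emph{Then $D$ vanishes near $(p,p)$.}

To prove this, choose $\delta>0$ so small that
\be
\kappa\equiv\max(\beta,1-\beta)+\delta<1\,,\qquad
\Lambda\equiv\beta^{2-k}(\beta+\delta)^k+(1-\beta)^{2-k}(1-\beta+\delta)^k<1\,.
\ee
This is possible because $\Lambda\to\beta^2+(1-\beta)^2$ as $\delta\to0$. Let ${\cal U}$ be the set of pairs with $|x-p|+{\kappa\over1-\kappa}|x-z|<r_0$. For small $r_0$, Eq. (\ref{ystar}) gives $|x-y|\le(\beta+\delta)|x-z|$ and $|y-z|\le(1-\beta+\delta)|x-z|$ on ${\cal U}$. It follows that $(x,y)$ and $(y,z)$ lie in ${\cal U}$ again. The finite supremum of $|D|/|x-z|^k$ over ${\cal U}$ is then at most $\Lambda$ times itself, so it is zero.

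\paragraph{The action:}
Set $D=L-\sigma$. For $t\in[0,1]$, let $y_t$ and $\Phi_t(x,z)$ be the critical point and critical value of $F$ when $L$ is replaced by $\sigma+tD$. Eq. (\ref{ystar}) holds uniformly in $t$. The point $y_0$ lies on the geodesic from $x$ to $z$, at affine fraction $\beta$, so that $\Phi_0=\beta\sigma+(1-\beta)\sigma=\sigma$. Eq. (\ref{A}) states that $\Phi_1=L$. Since $y_t$ is critical,
\be
{\d\Phi_t\over\d t}={D(x,y_t)\over\beta}+{D(y_t,z)\over1-\beta}\,.
\ee
The mean value theorem now gives (\ref{contr}) with $k=3$. Hence $L=\sigma$.

\paragraph{The measure:}
We differentiate $\sigma(x,z)=F(y_*)$ with respect to $x$ and $z$, using $F'(y_*)=0$ to find the variation of $y_*$. This gives the matrix identity
\be
\partial_x\partial_z\sigma(x,z)=-{1\over\beta(1-\beta)}\;\partial_x\partial_y\sigma(x,y_*)\,(F'')^{-1}\,\partial_y\partial_z\sigma(y_*,z)\,.
\ee
Its determinant shows that $\Delta^{1/2}$ solves (\ref{Bc}), as in \cite{KV}. In terms of $b=\ln(m_0/\Delta^{1/2})$, Eq. (\ref{Bc}) therefore reads
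\be
b(x,z)=b(x,y_*)+b(y_*,z)\,.
\label{cocycle}
\ee
In particular $b(x,x)=0$. Define the one-form $B_i(x)=\partial b(x,y)/\partial y^i|_{y=x}$. Its integral along the geodesic from $x$ to $z$ also solves (\ref{cocycle}). The difference $b-\int_x^zB$ is $O(|x-z|^2)$ and obeys (\ref{contr}) with $k=2$, so it vanishes. Conversely, $\sigma$ and $\Delta^{1/2}e^{\int B}$ solve (\ref{A}) and (\ref{Bc}) for every $\beta$ and every $B$.

We have reached the following classification. \emph{On any target space, a prescription is gauge invariant if and only if, near the diagonal,}
\be
L=\sigma\,,\qquad m_0(x,y)=\Delta(x,y)^{1/2}\,\exp\int_x^yB
\label{class}
\ee
\emph{for some real one-form $B$. Invariance for one ratio $\beta$ implies it for all ratios.}

\section{Slice Hamiltonian and field redefinitions}
\label{s3}

Let $O\subset\T$ be open and relatively compact. Choose $\chi\in C_c^\infty({\cal N})$ with $0\le\chi\le1$ and $\chi=1$ near the points $(x,x)$, $x\in O$. We take its support so narrow that $y=x$ is the only critical point of $y\mapsto L(x,y)$ in it. One slice acts on wavefunctions by
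\be
(K_\eps\psi)(x)=\int\vol_y\;\chi(x,y)\,k_\eps(x,y)\,\psi(y)\,.
\ee
The cutoff is needed because distant points may be joined by several geodesics or by none. We will let $O$ grow to $\T$ in section \ref{s4}.

We first consider an arbitrary prescription with $m_0(x,x)=1$, which is necessary for $K_\eps\psi\to\psi$. In normal coordinates at $x$ we expand
\begin{align}
L&={1\over2}\gamma_{ij}v^iv^j+{1\over6}t_{ijk}v^iv^jv^k+{1\over24}t_{ijkl}v^iv^jv^kv^l+\cdots,\\
b&=B_iv^i+{1\over2}b_{ij}v^iv^j+\cdots,
\end{align}
with symmetric coefficients. We also set $t_i=t_{ij}{}^j$ and $\nu_0(x)=\partial_\eps m(x,x,0)$.

For $\psi\in C_c^\infty(O)$, let $g(v)=e^b\Delta^{-1/2}\psi$. Stationary phase amounts to Wick contractions with $\langle v^iv^j\rangle=ih\gamma^{ij}$. It gives
\be
K_\eps\psi=\Big(1+\eps\nu_0-{i\eps\over\hbar}V\Big)\psi+{ih\over2}\Big[\partial^2-t^i\partial_i-{1\over4}t^{ij}{}_{ij}+{1\over4}t^it_i+{1\over6}t^{ijk}t_{ijk}\Big]g\,\Big|_{v=0}+O(\eps^2)\,.
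\ee
The remainder is uniform in $x$ and has fixed compact support, so it is also $O(\eps^2)$ in $L^2$. At $v=0$ we have
\be
\partial_ig=(\nabla_i+B_i)\psi\,,\qquad
\partial^2g=\Big(\nabla^2+2B\cdot\nabla+B^2+b^i{}_i-{R\over6}\Big)\psi\,.
\ee
Therefore $K_\eps\psi=\psi-(i\eps/\hbar){\cal H}\psi+O(\eps^2)$, where
\begin{align}
{\cal H}&=-{\hbar^2\over2}\Big[(\nabla+\B)^2-{R\over6}+\varpi\Big]+V+i\hbar\nu_0\,,\label{genH}\\
\B_i&=B_i-{1\over2}t_i\,,\qquad
\varpi=b^i{}_i-\nabla\cdot\B-{1\over4}t^{ij}{}_{ij}+{1\over6}t^{ijk}t_{ijk}\,.\label{varpi}
\end{align}
The expansion is in $\eps$ at fixed $\hbar$, so ${\cal H}$ is exact in $\hbar$.\footnote{As a check, take $\gamma=-\d r^2$ and $q=Q(r)$, and freeze $\gamma_{qq}$ at the later point in both the action and the measure. A Gaussian integral gives ${\cal H}=-{\hbar^2\over2}\gamma^{qq}\partial_q^2+V$. Eq. (\ref{varpi}) reproduces this, with $\B_r=-Q''/(2Q')$ and $\varpi=-{1\over2}\{Q,r\}$, where the braces denote the Schwarzian derivative.}

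For a gauge-invariant prescription, Eq. (\ref{class}) gives $t_{ijk}=t_{ijkl}=0$ and $b_{ij}=\nabla_{(i}B_{j)}$. Hence
\be
\B=B\,,\qquad\varpi=0\,.
\ee
The ordering potential $\varpi$ is thus produced entirely by violations of gauge invariance.

Following \cite{PTV1}, we require ${\cal H}$ to be Hermitian on $C_c^\infty(\T)$ for an inner product
\be
\langle\psi_1,\psi_2\rangle_\mu=\int\vol\;\mu\,\psi_1^*\psi_2\,,\qquad\mu>0\,.
\label{inner}
\ee
The first-derivative terms of ${\cal H}-{\cal H}^\dagger$ vanish if and only if $2\B=\d\ln\mu$. The remaining term vanishes if and only if $\nu_0=0$. We call a prescription \emph{admissible} if it is gauge invariant and Hermitian in this sense. Writing $\mu=\rho^2$, the admissible prescriptions are exactly those with
\be
L=\sigma\,,\qquad m=\Delta^{1/2}\,{\rho(y)\over\rho(x)}\,e^{\eps\nu(x,y,\eps)}\,,\qquad\nu(x,x,0)=0\,,
\label{adm}
\ee
where $\rho>0$ and $\nu$ are smooth. Their Hamiltonian is
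\be
{\cal H}=\rho^{-1}H\rho=-{\hbar^2\over2}\Big[{1\over\rho^2}\nabla\cdot\rho^2\nabla+{\nabla^2\rho\over\rho}-{R\over6}\Big]+V\,.
\label{Hrho}
\ee
Both ordering functions of \cite{PTV1} are now determined by $\rho$, on any target.

\paragraph{Field redefinitions:}
The choice of field variables can enter the Hamiltonian of an admissible prescription only through $\rho$. The measure of \cite{FKPT} amounts to $m=J(y)/J(x)$. On a flat target this is (\ref{adm}) with $\rho=J$, and we recover $\mu=J^2$.

On a general target, $\ln\Delta$ is symmetric under $x\leftrightarrow y$, while $\int_x^yB$ is antisymmetric. The measure $J(y)/J(x)$ is therefore gauge invariant only if $\Delta\equiv1$, which requires $R_{ij}=0$. Its gauge-invariant extension is $\Delta^{1/2}J(y)/J(x)$. For the same reason, Parker's measures $\Delta^{p}$ \cite{Parker} are gauge invariant only for $p=1/2$, unless $\Delta\equiv1$.

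\paragraph{The mode-expansion measure:}
In \cite{PTV1}, ${\cal D}q$ is defined at one loop by expanding $\delta q$ in eigenmodes of the fluctuation operator and using zeta regularization. Its dependence on the field variables can also be found on a curved target.

Consider a real saddle with fixed endpoints $q_{\rm i},q\in\T$ and proper time $t\in[0,\ell]$. Let ${\cal S}_0$ be its Dirichlet fluctuation operator in an orthonormal frame, and assume that it is invertible. In the variables $q$, the operator on $L^2(\d t)$ is ${\cal S}=e^{\sf T}{\cal S}_0\,e$. Here $e(t)$ is the frame matrix, oriented so that $\det e=1/J$. Define
\be
\zeta(s)=\Tr\,|{\cal S}|^{-s}\,,\qquad\tilde\zeta(s)=\Tr\,{\cal S}|{\cal S}|^{-1-s}\,.
\ee
The regularized Gaussian integral is $e^{\zeta'(0)/2}$ times a factor that depends only on $\zeta(0)$ and $\tilde\zeta(0)$.

We deform $e$ from the identity through invertible matrices. With $X=e^{-1}\delta e+(e^{-1}\delta e)^{\sf T}$,
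\be
\delta\zeta(s)=-s\,\Tr\,X|{\cal S}|^{-s}\,,\qquad\delta\tilde\zeta(s)=-s\,\Tr\,X{\cal S}|{\cal S}|^{-1-s}\,.
\ee
We use the heat expansion for elliptic boundary problems \cite{Gilkey}. For a differential operator $Y$ of even order $k$, it takes the form
\be
\Tr\,Ye^{-\tau{\cal S}^2}\sim\sum_{j\ge0}c_j\,\tau^{(j-1-k)/4}\,.
\ee
The bulk part of $c_1$ vanishes by parity. Its boundary part is that of the half-line problem with the leading coefficients frozen at each endpoint.

In the frozen problem we diagonalize the leading coefficient of ${\cal S}$ and use the method of images. Each endpoint then contributes $-{1\over4}f(0)\,\tr X$ to $\Tr\,Xf({\cal S})$. For $f(\lambda)=\lambda e^{-\tau\lambda^2}$ this gives $c_1=0$, so $\Tr\,X{\cal S}|{\cal S}|^{-1-s}$ has no pole at $s=0$. For $f(\lambda)=e^{-\tau\lambda^2}$ it gives
\be
\Tr\,X|{\cal S}|^{-s}\big|_{s=0}=-{1\over4}\big[\tr X(0)+\tr X(\ell)\big]\,.
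\ee
Thus $\zeta(0)$ and $\tilde\zeta(0)$ do not change, while $\delta\zeta'(0)={1\over2}\,\delta\ln[\det e(0)\det e(\ell)]$.

The Gaussian integral over $\ell$ involves only the on-shell action, which does not depend on the variables. The contribution of each saddle is therefore
\be
\big[J(q_{\rm i})\,J(q)\big]^{-1/4}\times(\mbox{a factor independent of the field variables})\,.
\ee
At one loop this measure transforms as a prescription with $\rho=J^{1/4}$, whatever the curvature and signature. For a single scale factor and $q=Q(a)$ we have $J\propto|Q'|a^{-1/2}$. This gives $\mu\,\vol\propto a^{1/4}|Q'|^{1/2}\d a$, which is the inner product found in \cite{PTV1}.

\section{Exact Wheeler--DeWitt equation and universality}
\label{s4}

We now fix an admissible prescription and pass to dressed wavefunctions $\Psi=\rho\psi$. The inner product (\ref{inner}) becomes that of $L^2(\T,\vol)$. The slice operator becomes $\hat K_\eps=\rho K_\eps\rho^{-1}$, with kernel
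\be
C_h\;\chi\,e^{\eps\nu}\,\Delta^{1/2}\,e^{i\sigma/h-i\eps W/\hbar}\,.
\label{Khat}
\ee
This no longer contains $\rho$. To take a continuum limit we need to control its powers.

\paragraph{A norm bound:}
Let $K$ have the kernel (\ref{Khat}) with $\chi e^{\eps\nu}$ replaced by a function $w$. We assume that $0\le w\le1$, that $w$ has fixed compact support in ${\cal N}$, and that its derivatives are bounded uniformly in $\eps$. We will show that
\be
\|K\|\le1+C\eps^2\,.
\label{bound}
\ee

The kernel of $K^\dagger K$ at $(y',y)$ is an integral over $x$ with phase $[\sigma(x,y)-\sigma(x,y')]/h$. This phase has no critical point for $y\ne y'$. The kernel is therefore $O(h^\infty)$ outside any neighbourhood of $y=y'$.

Near $y=y'$ we work in a chart, and we absorb $|\det\gamma|^{1/4}$ into the wavefunctions. With $\bar y=(y+y')/2$ and $u=y'-y$,
\be
\sigma(x,y)-\sigma(x,y')=u\cdot\xi\,,\qquad\xi=-\int_{-1/2}^{1/2}\d t\;\partial_y\sigma(x,\bar y+tu)\,.
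\ee
For small $u$ we can use $\xi$ instead of $x$ as the integration variable. The kernel becomes
\be
{1\over(2\pi h)^n}\int\d^n\xi\;e^{iu\cdot\xi/h}\,{\cal A}(\bar y,u,\xi)\,\big[1+\eps\,u\cdot{\cal R}(\bar y,u,\xi,\eps)\big]\,,
\label{KK}
\ee
where the bracket comes from $W$, and ${\cal A}$ is smooth and compactly supported in $\xi$. The function ${\cal A}$ is even in $u$, since the amplitude and the change of variables are both symmetric in $y,y'$. At $u=0$ the Jacobian $|\det\partial_x\partial_y\sigma|$ cancels the Van Vleck factor. Hence
\be
{\cal A}=c(\bar y,\xi)+O(u^2)\,,\qquad c=w^2\in[0,1]\,.
\ee
A kernel of the form (\ref{KK}) is bounded by $Ch^{-n}(1+|u|/h)^{-n-1}$, so it defines a uniformly bounded operator. Each factor $u$ in the amplitude gives a factor $h$ after integration by parts in $\xi$. Up to $O(\eps^2)$ in norm, (\ref{KK}) is thus the Weyl quantization ${\rm Op}(c)$.

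To combine the charts, choose finitely many real functions $\phi_j$ supported in small coordinate balls. We take $\sum_j\phi_j^2\le1$, with equality on the projection of the support of $w$ onto $y$. On the support of the kernel,
\be
1=\sum_j\phi_j(y)\phi_j(y')+{1\over2}\sum_j\big[\phi_j(y)-\phi_j(y')\big]^2\,.
\ee
The second sum is $O(u^2)$, so it contributes $O(h^2)$. We obtain $K^\dagger K=\sum_j\phi_j{\rm Op}(c_j)\phi_j+O(\eps^2)$, where $c_j\in[0,1]$ is $c$ cut off outside the $j$-th ball.

The Fefferman--Phong inequality states that a non-negative symbol with bounded derivatives has Weyl quantization at least $-Ch^2$ (\cite{FP}; Theorem 18.6.8 of \cite{Hor}). Applying it to $1-c_j$ gives ${\rm Op}(c_j)\le1+Ch^2$, and (\ref{bound}) follows.

\paragraph{The continuum wavefunction:}
Choose sets $O_j$ increasing to $\T$, with cutoffs $\chi_j$. Since $\nu(x,x,0)=0$, we can take $\chi_j$ so narrow that $\nu\le1/j$ on its support for small $\eps$. Applying (\ref{bound}) to $w=\chi_je^{\eps(\nu-1/j)}$ gives $\|\hat K_\eps\|\le e^{\eps/j}(1+C_j\eps^2)$.

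Let $\Psi_{\rm i}=\rho\psi_{\rm i}\in L^2$ describe the initial end of the paths. We regulate the integral over $\ell$ in (\ref{formal}) by a factor $e^{i\E\ell/\hbar}$, where $\E=E+i\eta$ and $\eta>0$. The discretized wavefunction is
\be
\Psi^{\eps,j}=\eps\sum_{A\ge0}e^{i\E A\eps/\hbar}\hat K_\eps^A\,\Psi_{\rm i}
=\eps\big(1-e^{i\E\eps/\hbar}\hat K_\eps\big)^{-1}\Psi_{\rm i}\equiv\G^{\eps,j}(\E)\Psi_{\rm i}\,.
\label{disc}
\ee
For $\eta>\hbar/j$ and small $\eps$, the operator $e^{i\E\eps/\hbar}\hat K_\eps$ is a strict contraction. The sum then converges, ${\rm Re}\,\G^{\eps,j}\ge0$, and
\be
\limsup_{\eps\to0}\|\G^{\eps,j}\|\le{\hbar\over\eta-\hbar/j}\,.
\ee
By Montel's theorem and a diagonal argument, we can let $\eps\to0$ and then $j\to\infty$ along subsequences so that $\G^{\eps,j}(\E)$ converges weakly for all $\eta>0$. Any such limit $\G(\E)$ is holomorphic and satisfies ${\rm Re}\,\G\ge0$ and $\|\G\|\le\hbar/\eta$. We call $\Psi=\G(\E)\Psi_{\rm i}$ a continuum wavefunction.

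The kernel of $\hat K_\eps^\dagger$ is the complex conjugate of a kernel of the form (\ref{Khat}). By section \ref{s3}, $\hat K_\eps^\dagger g=g+(i\eps/\hbar)Hg+O(\eps^2)$ for $g\in C_c^\infty(O_j)$. We pair the identity $(1-e^{i\E\eps/\hbar}\hat K_\eps)\Psi^{\eps,j}=\eps\Psi_{\rm i}$ with $g$, divide by $\eps$, and take the limits. This gives
\be
(H-\E)\Psi=-i\hbar\,\Psi_{\rm i}
\label{wdw}
\ee
as distributions on all of $\T$.

The damping can be removed for almost every $E$. The function $(i/\hbar)\langle g,\G g\rangle$ has non-negative imaginary part and is bounded by $\|g\|^2/\eta$. By Herglotz's theorem it is the Cauchy transform of a positive measure of mass at most $\|g\|^2$. By polarization, $\langle e,\Psi\rangle$ is the Cauchy transform of a complex measure, whose total variation is bounded uniformly over unit vectors $e$.

Such a transform has a limit as $\eta\to0$ for almost every $E$. Moreover, its supremum over $\eta$ exceeds $\lambda$ only on a set of $E$ of measure at most $C/\lambda$ \cite{Garnett}. Let $e_k$ be the normalized Fourier modes of a coordinate cube, ordered by wave number. By the Borel--Cantelli lemma, $\sup_\eta|\langle e_k,\Psi\rangle|\le k^2$ for almost every $E$ and all sufficiently large $k$. The Fourier coefficients of a test function decay faster than any power, and countably many cubes cover $\T$. Hence $\Psi$ converges as a distribution when $\eta\to0$, for almost every $E$.

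Outside the support of $\Psi_{\rm i}$, the limit solves (\ref{main}) with $V$ replaced by $V-E$. In the model (\ref{frw}), the constant $E$ is a dust term. If the lapse is redefined so that $\ell$ is the four-volume, it is a shift of the cosmological constant.

\paragraph{Quantum equivalence at finite $\hbar$:}
We can now state our main result. \emph{On any minisuperspace, every admissible prescription has continuum wavefunctions. After the dressing $\Psi=\rho\psi$, all admissible prescriptions have the same inner product, and all their continuum wavefunctions solve the same equation (\ref{wdw}), exactly in $\hbar$.} Prescriptions that differ only by $\rho$ give identical dressed wavefunctions for the same $\Psi_{\rm i}$, already at finite $\eps$. For paths that start at a fixed point $q_{\rm i}$, the factor $\rho(q_{\rm i})$ is only a normalization.

For the model (\ref{frw}), the universal equation is
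\be
{\hbar^2\over2}\Big[\partial_r^2+{d\over r}\,\partial_r-{8\over3r^2}\Big(\nabla_G^2-{R_G\over6}\Big)+{d(d-1)\over6r^2}\Big]\Psi+v_3(a^3U-3a)\Psi=0\,.
\label{frweq}
\ee

If $H$ is essentially self-adjoint on $C_c^\infty(\T)$, Eq. (\ref{wdw}) has a unique $L^2$ solution for $\eta>0$. The wavefunction itself is then independent of the prescription, the cutoffs and the subsequences.

This can be arranged in the model (\ref{frw}) whenever $M$ is complete and $U$ and $R_G$ are bounded. Write $N=\Omega(a)\tilde N$, with $\Omega\propto a^3$ at small $a$ and $\Omega\propto a^{-3}$ at large $a$, and use $\tilde N$ as the lapse. The potential $\Omega V$ is bounded. The metric is $\gamma/\Omega=-\d\tilde r^2+f(\tilde r)^2G$ with $\tilde r\in\mathbb R$, where $f>0$ is constant for $\tilde r\ll0$ and linear for $\tilde r\gg0$. After conjugation by $f^{d/2}$, the Hamiltonian is
\be
{\hbar^2\over2}\big(\partial_{\tilde r}^2-f^{-2}\nabla_G^2\big)+\mbox{a bounded real function}\,.
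\ee
The last term does not affect essential self-adjointness.

Suppose that $\Psi\in L^2$ solves $(\partial_{\tilde r}^2-f^{-2}\nabla_G^2\mp i)\Psi=0$. Since $\nabla_G^2$ is essentially self-adjoint on the complete manifold $M$ \cite{Str}, we may apply its spectral projector $\Pi$ onto any bounded interval. On the range of $\Pi$, the operator is $\partial_{\tilde r}^2$ plus a bounded self-adjoint operator. Hence $\Pi\Psi=0$ for every such $\Pi$, and so $\Psi=0$. This proves essential self-adjointness. We are free to take $\Omega=1$ on any prescribed finite range of $a$, and there the operator is that of (\ref{frweq}).

\paragraph{Limits of universality:}
Hermiticity and the existence of continuum limits do not suffice without gauge invariance. Suppose that $\gamma$ is indefinite, and take
\be
L=\sigma\,,\qquad m=\Delta^{1/2}\exp\Big[-{1\over2}T_{ij}(x)v^iv^j\Big]\,,
\ee
where $T_{ij}$ is a positive semi-definite tensor. The bound (\ref{bound}) applies, so continuum wavefunctions exist as before. By (\ref{genH}), they obey (\ref{wdw}) with $H$ replaced by the Hermitian operator $H+{\hbar^2\over2}T^i{}_i$.

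A partition of unity provides positive semi-definite tensors $T_\pm$ whose traces are $\pm1$. For any smooth real function $\omega$, the tensor $T=\omega_+T_++\omega_-T_-$ with $\omega_\pm=\sqrt{1+\omega^2}\pm\omega$ has trace $2\omega$. Thus \emph{every} potential $\hbar^2\omega$ arises from a positive measure that violates (\ref{GI}).

Positivity is needed as well. Multiplying $m$ by $e^{-i\eps\hbar\omega}$ preserves (\ref{GI}) and adds $\hbar^2\omega$ to $V$. This is the same as inserting a counterterm in the action by hand.

Finally, consider a redefinition of the lapse, $N=e^{-2\varphi(q)}\tilde N$. It gives a classically equivalent model with $\tilde\gamma=e^{2\varphi}\gamma$ and $\tilde V=e^{-2\varphi}V$, but with a different modulus $\ell$. Set $\Theta=2\nabla^2\varphi+(n-2)(\nabla\varphi)^2$. The standard transformation laws are
\be
\tilde\nabla^2\,e^{-{n-2\over2}\varphi}=e^{-{n+2\over2}\varphi}\Big(\nabla^2-{n-2\over4}\,\Theta\Big)\,,\qquad
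\tilde R=e^{-2\varphi}\big[R-(n-1)\Theta\big]\,.
\ee
They give
\be
\tilde H\,e^{-{n-2\over2}\varphi}=e^{-{n+2\over2}\varphi}\Big[H+{n-4\over24}\,\hbar^2\,\Theta\Big]\,.
\ee
Any other rescaling of the wavefunction would leave an extra first-derivative term. Hence \emph{the universal equation is independent of the lapse variable if and only if $n=4$.} In that case it coincides with Halliwell's conformally covariant equation \cite{Hal}. For other $n$, the choice of lapse is part of the definition of the quantum model, as was noted for $n=1$ in \cite{Gielen}.

\section{Conclusions}
\label{s5}

We have shown that flatness of the minisuperspace is not needed for universality. Among nearest-neighbour skeletonizations with a positive measure, time-reparametrization invariance selects the world function and the Van Vleck measure, up to a one-form. Hermiticity reduces this freedom to a function $\rho$, which carries the dependence on field redefinitions and cancels from the probabilities. The resulting equation (\ref{main}) is exact in $\hbar$ and contains the results of \cite{KPST,FKPT} as the flat case.

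The invariance (\ref{GI}) is a condition on the regulator, and section \ref{s4} shows that universality fails if it is simply dropped. Some questions about the state remain open. When $H$ is not essentially self-adjoint, different continuum limits may obey different boundary conditions at the edge of $\T$. We have removed the damping for almost every $E$, and not for a prescribed value. We have also not analyzed the no-boundary limit in which the initial profile is moved to $a=0$. If the initial values of the scalars are integrated over in that limit, their weight must be specified as part of the dressed profile $\Psi_{\rm i}$.

\end{document}
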